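\documentclass[3p,sort&compress,a4paper]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\img}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\swav}{{}_s\Psi}

\begin{document}

\begin{frontmatter}

\title{A short proof of the localisation of directional scale-discretised wavelets on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Directional scale-discretised wavelets on the sphere decay faster than any power of the distance from their centre, measured in units of their scale. Their coefficients for an isotropic random field decorrelate in the same way. These results are due to McEwen, Durastanti and Wiaux. We give a short, self-contained proof of both, for every spin. The Wigner function $d^\ell_{mn}(\beta)$ is a Cauchy integral of the $\ell$th power of an elementary function $z$, and on a suitable circle one has $|z|\le 1$ and $|1-z|=2\sin(\beta/2)$. All the bounds then follow on multiplying a polynomial by $(1-z)^k$. The powers of the scale obtained are optimal.
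\end{abstract}

\begin{keyword}
wavelets on the sphere; needlets; Wigner functions; localisation; isotropic random fields
\end{keyword}

\end{frontmatter}

%======================================================================
\section{Introduction}
%======================================================================

Wavelets allow data on the sphere to be examined one scale and one region at a time. This is valuable in geophysics and in cosmology, where the cosmic microwave background is observed on only part of the sky and in a single realisation \cite{MarinucciPeccati}. Such analyses rest on two estimates. The wavelet must be small away from its centre, so that missing data affect few coefficients. Coefficients at distant points must be nearly uncorrelated, so that spatial averages can stand in for repeated observations.

Continuous wavelet transforms on the sphere, such as that of \cite{Antoine}, were followed by constructions with exact synthesis, based on smooth windows in the harmonic degree. Needlets are the axisymmetric example; their localisation was proved in \cite{NPW}, their asymptotic uncorrelation in \cite{BKMP}, and the spin versions of both in \cite{GellerMarinucci}. Scale-discretised wavelets \cite{Wiaux,SpinWavelets} are also sensitive to orientation. McEwen, Durastanti and Wiaux \cite{MDW} established the two estimates for them, for scalar and spin signals. Schoppert has since sharpened the scalar localisation bound and extended it to spheres of any dimension \cite[Theorem~4.1]{Schoppert}; see also \cite{SchoppertEdge}.

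The argument of \cite{MDW} follows \cite{NPW} in combining the Mehler--Dirichlet integral with Poisson summation. It then passes to directional and spin wavelets through differential operators and a theorem of Geller and Mayeli \cite{GellerMayeli} on kernels on compact manifolds. For axisymmetric kernels, the shortest arguments known to us use repeated summation by parts. Brown and Dai \cite{BrownDai} and Ivanov, Petrushev and Xu \cite{IPX} iterate an identity that raises a parameter of the Jacobi polynomials, and then apply pointwise estimates for those polynomials. Mayeli \cite{Mayeli} iterates the three-term recurrence of the Legendre polynomials. In both approaches one must control the iterates of a difference operator with variable coefficients.

%----------------------------------------------------------------------
\subsection{Contribution}

We prove the localisation and uncorrelation bounds of \cite{MDW} directly from the formula that defines the Wigner functions. Let $L$ be the band-limit, $\lambda>1$ the dilation parameter, $N$ the azimuthal band-limit and $T=L\lambda^{-j}$ the central frequency of scale $j$. For every $\xi\ge0$, the wavelet of spin $s$ centred on the North pole satisfies
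\begin{equation}\label{eq:introloc}
\bigl|\swav^{(j)}(\theta,\varphi)\bigr|\le \frac{A\,T^2}{(1+T\theta)^{\xi}} .
\end{equation}
For an isotropic field whose power spectrum has $R\le\infty$ controlled derivatives, and for $0\le\xi\le R$, the correlation of two wavelet coefficients at angular distance $\beta$ satisfies
\begin{equation}\label{eq:introcor}
\bigl|\Xi^{(jj')}(\rho_1,\rho_2)\bigr|\le \frac{A}{(1+T\beta)^{\xi}} \quad\text{if } |j-j'|\le1,
\qquad
\Xi^{(jj')}(\rho_1,\rho_2)=0\quad\text{if } |j-j'|\ge2 .
\end{equation}
The constants $A$ do not depend on $L$, on the scales or on the angles.

These bounds imply those of \cite{MDW}, whose numerators contain the larger powers $T^{2+N+|s|}$ and $T^{2N}$. The correlation bound of \cite{MDW} is derived after specialising to a power-law spectrum. In that case $R=\infty$ and we recover it for every exponent. For finite $R$ we obtain it for $\xi\le R+2N$, and we show that it can fail beyond this range.

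The proof has two steps. First, $d^\ell_{mn}(\beta)$ is written as an integral of $z^\ell$ over points $z$ of the closed unit disc at distance exactly $2\sin(\beta/2)$ from $1$. Second, multiplying a polynomial by $(1-z)^k$ replaces its coefficients by their ordinary $k$th differences. No recurrence, polynomial asymptotics, Fourier transform or spin-raising operator is needed. All orders $m,n$ are treated at once, so direction, spin and correlation require no separate estimates.

The ingredients are classical. Cauchy integrals for the Wigner functions are found in \cite[Chapter~III]{Vilenkin}, and the Laplace and Mehler--Dirichlet integrals for Legendre polynomials are traditionally derived by moving a contour \cite[Chapter~XV]{WW}. Grabner \cite{Grabner} uses contour deformation to study approximation kernels on the sphere, and summation by parts is central to \cite{BrownDai,IPX,Mayeli}. What we believe to be new is the choice of contour and the resulting proof. In view of \cite{Schoppert}, we claim no priority for the improved scalar bound.

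%----------------------------------------------------------------------
\subsection{Outline}

Sections~\ref{sec:transform} and~\ref{sec:construction} recall the transform and the wavelets. Section~\ref{sec:localisation} contains the contour argument and the proof of \eqref{eq:introloc}, and Section~\ref{sec:stochastic} deduces \eqref{eq:introcor}. The appendix states the standard facts about Wigner functions that we use, checks that the wavelet kernel is smooth, and shows that the bounds are optimal.

%======================================================================
\section{Scale-discretised wavelet transform}
\label{sec:transform}
%======================================================================

Fix a spin $s\in\mathbb Z$; the scalar setting is $s=0$. Points of $\mathbb S^2$ have colatitude $\theta\in[0,\pi]$ and longitude $\varphi$. Rotations $\rho\in\mathrm{SO}(3)$ have Euler angles $(\alpha,\beta,\gamma)$ with $\beta\in[0,\pi]$. Let $f_{\ell m}$ and $\Psi^{(j)}_{\ell m}$ be the coefficients of a spin-$s$ signal $f$ and of the wavelet $\swav^{(j)}$ in the orthonormal basis of spin spherical harmonics ${}_sY_{\ell m}$, where $\ell\ge|s|$ and $|m|\le\ell$. The wavelet coefficients of $f$ are its inner products with rotated wavelets \cite{Wiaux,SpinWavelets}:
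\begin{equation}\label{eq:analysis}
W^{(j)}(\rho)=\bigl\langle f,\mathcal R_\rho\,\swav^{(j)}\bigr\rangle
=\sum_{\ell\ge|s|}\ \sum_{|m|,|n|\le\ell} f_{\ell m}\,\Psi^{(j)*}_{\ell n}\,D^{\ell*}_{mn}(\rho).
\end{equation}
Here $D^\ell_{mn}$ are the Wigner $D$-functions (see \ref{app:wigner}) and $*$ denotes complex conjugation.

%======================================================================
\section{Wavelet construction}
\label{sec:construction}
%======================================================================

Fix $\lambda>1$ and an integer $N\ge1$, and write $T=L\lambda^{-j}$. As in \cite{Wiaux,MDW}, the wavelet is specified by a kernel $\kappa$ and a directionality component $\zeta$:
\begin{equation}\label{eq:wavelet}
\swav^{(j)}=\sum_{\ell\ge|s|}\sum_{|m|\le\ell}\Psi^{(j)}_{\ell m}\,{}_sY_{\ell m},
\qquad
\Psi^{(j)}_{\ell m}=\sqrt{\frac{2\ell+1}{8\pi^2}}\;\kappa(\ell/T)\,\zeta_{\ell m}.
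\end{equation}

%----------------------------------------------------------------------
\subsection{Kernel construction}

We use only that $\kappa\in C^\infty(\mathbb R)$ is real, vanishes outside $(\lambda^{-1},\lambda)$, and satisfies $\kappa(1)=1$. These properties are verified for the kernel of \cite{MDW} in \ref{app:kernel}. The sum \eqref{eq:wavelet} is therefore finite, and the wavelet is zero unless $T>\lambda^{-1}$.

%----------------------------------------------------------------------
\subsection{Directional construction}

We use only that $|\zeta_{\ell m}|\le1$, that $\zeta_{\ell m}=0$ for $|m|\ge N$, and that
\begin{equation}\label{eq:zeta}
\zeta_{\ell m}=\zeta_m\quad\text{for }\ell\ge N,\qquad \sum_{|m|<N}|\zeta_m|^2=1 .
\end{equation}
The component of \cite{MDW} has these properties. There, up to a common phase, $\zeta_m$ is the square root of $2^{1-N}\binom{N-1}{(N-1-m)/2}$ if $N+m$ is odd, and is zero otherwise.

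%======================================================================
\section{Localisation properties}
\label{sec:localisation}
%======================================================================

Our first result is the following. \emph{For every $\xi\ge0$ there is a constant $A$, depending only on $\xi$, $N$, $s$, $\lambda$ and $\kappa$, such that for all $L$, $j$ and $(\theta,\varphi)\in\mathbb S^2$,}
\begin{equation}\label{eq:loc}
\bigl|\swav^{(j)}(\theta,\varphi)\bigr|\le\frac{A\,T^2}{(1+T\theta)^{\xi}},\qquad T=L\lambda^{-j}.
\end{equation}

Both this and the correlation bound follow from one estimate. Put $M=\max(N,|s|)$. Let $|m|,|n|\le M$ and $T\ge\lambda M$, let $k\ge0$ be an integer, and let $h\in C^k(\mathbb R)$ vanish outside $[\lambda^{-1},\lambda]$. Define
\begin{equation*}
U_{mn}[h](\beta)=\sum_{\ell\ge M}(2\ell+1)\,h(\ell/T)\,d^\ell_{mn}(\beta),
\qquad \|h\|_k=\max_{0\le r\le k}\sup|h^{(r)}| .
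\end{equation*}
\emph{There is a constant $A$, depending only on $k$, $M$ and $\lambda$, such that}
\begin{equation}\label{eq:U}
\bigl|U_{mn}[h](\beta)\bigr|\le\frac{A\,\|h\|_k\,T^2}{(1+T\beta)^k},\qquad 0\le\beta\le\pi .
\end{equation}
We prove \eqref{eq:U} in the next two subsections. The value of $A$ may change from line to line.

%----------------------------------------------------------------------
\subsection{Choice of contour}

Write $c=\cos(\beta/2)$ and $\sigma=\sin(\beta/2)$. By Wigner's formula (\ref{app:wigner}), $d^\ell_{mn}(\beta)$ is the coefficient of $w^{\ell+m}$ in
\begin{equation}\label{eq:generating}
\nu_\ell\,(cw+\sigma)^{\ell+n}(c-\sigma w)^{\ell-n},
\qquad
\nu_\ell=\sqrt{\frac{(\ell+m)!\,(\ell-m)!}{(\ell+n)!\,(\ell-n)!}}.
\end{equation}
Hence, for $\ell\ge M$ and any positively oriented circle $\Gamma$ enclosing the origin,
\begin{equation}\label{eq:cauchy}
d^\ell_{mn}(\beta)=\frac{\nu_\ell}{2\pi\img}\oint_\Gamma z(w)^{\ell-M}\,Q(w)\,\dd w,
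\end{equation}
where $Q(w)=(cw+\sigma)^{M+n}(c-\sigma w)^{M-n}w^{-M-m-1}$ does not depend on $\ell$, and
\begin{equation*}
z=\frac{(cw+\sigma)(c-\sigma w)}{w}=\cos\beta-v\sin\beta=1-2\sigma(\sigma+cv),
\qquad v=\frac{w-w^{-1}}2 .
\end{equation*}

We want $z$ to stay in the unit disc and far from $1$. The unit circle $|w|=1$, which gives Laplace's integral when $m=n=0$, is not good enough: $z$ then runs along the chord from $\ee^{-\img\beta}$ to $\ee^{\img\beta}$ and comes within $\beta^2/2$ of $1$. We therefore move the centre and take
\begin{equation*}
\Gamma:\quad |w-a|^2=1+a^2,\qquad a=\frac{c}{1+\sigma}\in[0,1].
\end{equation*}
This choice of $a$ gives $\sigma+ca=1$. With $\psi=\arg w$, the equation of $\Gamma$ reads $|w|-|w|^{-1}=2a\cos\psi$. So on $\Gamma$,
\begin{align*}
\operatorname{Re}v&=\tfrac12\bigl(|w|-|w|^{-1}\bigr)\cos\psi=a\cos^2\psi,\\
|v|^2&=\tfrac14\bigl(|w|-|w|^{-1}\bigr)^2+\sin^2\psi=a^2\cos^2\psi+\sin^2\psi,
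\end{align*}
and for real $p,q$ it follows that
\begin{equation*}
|p+qv|^2=(p+qa)^2\cos^2\psi+(p^2+q^2)\sin^2\psi .
\end{equation*}
Taking $(p,q)=(\sigma,c)$ gives $|\sigma+cv|=1$. Taking $(p,q)=(\cos\beta,-\sin\beta)$, for which $p+qa=1-2\sigma$, gives $|z|^2=(1-2\sigma)^2\cos^2\psi+\sin^2\psi$. Thus
\begin{equation}\label{eq:key}
|z|\le1\qquad\text{and}\qquad |1-z|=2\sin(\beta/2)\ge\frac{2\beta}{\pi}\qquad\text{on }\Gamma .
\end{equation}
Moreover $\Gamma$ lies in the annulus $\frac13<|w|<3$ and has radius at most $\sqrt2$. So $\oint_\Gamma|Q|\,|\dd w|$ is bounded by a constant depending only on $M$.

%----------------------------------------------------------------------
\subsection{Summation by parts}

Put $b_\ell=(2\ell+1)\,\nu_\ell\,h(\ell/T)$ for $\ell\ge M$ and $b_\ell=0$ for $\ell<M$. Let $B$ be the polynomial $B(z)=\sum_{\ell\ge M}b_\ell z^{\ell-M}$. By \eqref{eq:cauchy}, $U_{mn}[h](\beta)=\frac1{2\pi\img}\oint_\Gamma B(z(w))\,Q(w)\,\dd w$. With $\nabla b_\ell=b_\ell-b_{\ell-1}$ we have
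\begin{equation*}
(1-z)^kB(z)=\sum_{\ell\ge M}(\nabla^kb_\ell)\,z^{\ell-M},
\end{equation*}
and so \eqref{eq:key} gives
\begin{equation}\label{eq:abel}
\beta^k\,\bigl|U_{mn}[h](\beta)\bigr|\le A\sum_{\ell}|\nabla^kb_\ell| .
\end{equation}

It remains to see that $b_\ell$ varies smoothly on the scale $T$. For $y=1/\ell$,
\begin{equation*}
\frac{(\ell+m)!\,(\ell-m)!}{(\ell!)^2}=\prod_{r=1}^{|m|}\frac{1+ry}{1-(r-1)y}.
\end{equation*}
The right-hand side is a smooth positive function of $y\in[0,1/M]$, and the same holds with $n$ in place of $m$. Hence $(2\ell+1)\nu_\ell=\ell F(1/\ell)$ with $F$ smooth on $[0,1/M]$. Since $T\ge\lambda M$, we can write, for all $\ell\in\mathbb Z$,
\begin{equation*}
b_\ell=T\,H(\ell/T),\qquad H(x)=x\,F\Bigl(\frac1{Tx}\Bigr)\,h(x),
\end{equation*}
where $H=0$ outside $[\lambda^{-1},\lambda]$. The function $(x,\varepsilon)\mapsto xF(\varepsilon/x)$ is smooth on the compact rectangle $[\lambda^{-1},\lambda]\times[0,(\lambda M)^{-1}]$, so $\|H\|_k\le A\|h\|_k$ uniformly in $T$.

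A $k$th difference is an average of the $k$th derivative, so $|\nabla^kb_\ell|\le T^{1-k}\|H\|_k$. At most $\lambda T+k+1\le AT$ of these differences are non-zero. Therefore \eqref{eq:abel} becomes
\begin{equation*}
(T\beta)^k\,\bigl|U_{mn}[h](\beta)\bigr|\le A\,\|h\|_k\,T^2 .
\end{equation*}
Adding the same inequality for $k=0$ and using $(1+t)^k\le2^k(1+t^k)$ proves \eqref{eq:U}.

%----------------------------------------------------------------------
\subsection{Scalar and spin wavelets}

Suppose that $T\ge\lambda M$. Every degree that contributes to \eqref{eq:wavelet} is then at least $M$, so \eqref{eq:zeta} and \eqref{eq:spinharmonics} give
\begin{equation*}
\swav^{(j)}(\theta,\varphi)=\frac{(-1)^s}{\sqrt{32\pi^3}}\sum_{|m|<N}\zeta_m\,\ee^{\img m\varphi}\,U_{m,-s}[\kappa](\theta).
\end{equation*}
Now \eqref{eq:loc} follows from \eqref{eq:U} with $k=\lceil\xi\rceil$.

If $T<\lambda M$, then $1+T\theta\le1+\pi\lambda M$ and no decay has to be proved. Since $|d^\ell_{mn}|\le1$, we have $|\swav^{(j)}|\le A\sum_{1\le\ell\le\lambda T}(2\ell+1)\le AT^2$. This completes the proof of \eqref{eq:loc}.

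Finally, a non-zero wavelet has $T>\lambda^{-1}$, whence $T^2\le\lambda^{N+|s|}T^{2+N+|s|}$. We thus recover the scalar and spin bounds in the form given in \cite{MDW}:
\begin{equation*}
\bigl|\swav^{(j)}(\theta,\varphi)\bigr|\le\frac{A\,(L\lambda^{-j})^{2+N+|s|}}{(1+L\lambda^{-j}\theta)^{\xi}} .
\end{equation*}

%======================================================================
\section{Stochastic properties}
\label{sec:stochastic}
%======================================================================

Let $f$ be a zero-mean isotropic random field of spin $s$ with power spectrum $C_\ell$, so that $\mathbb E(f_{\ell m}f^*_{\ell'm'})=C_\ell\,\delta_{\ell\ell'}\delta_{mm'}$. Gaussianity will not be needed. The covariance and the correlation of the wavelet coefficients are
\begin{equation*}
K^{(jj')}(\rho_1,\rho_2)=\mathbb E\bigl[W^{(j)}(\rho_1)\,W^{(j')}(\rho_2)^*\bigr],
\qquad
\Xi^{(jj')}(\rho_1,\rho_2)=\frac{K^{(jj')}(\rho_1,\rho_2)}{\sqrt{K^{(jj)}(\rho_1,\rho_1)\,K^{(j'j')}(\rho_2,\rho_2)}},
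\end{equation*}
the latter being defined when both variances are non-zero. Let $\rho=\rho_1^{-1}\rho_2$ have Euler angles $(\alpha,\beta,\gamma)$, so that $\beta$ is the distance between the centres of the two wavelets. Since $D^\ell$ is a unitary representation, \eqref{eq:analysis} gives
\begin{equation}\label{eq:cov}
K^{(jj')}(\rho_1,\rho_2)=\sum_{\ell\ge|s|}C_\ell\sum_{m,n}\Psi^{(j)*}_{\ell m}\,\Psi^{(j')}_{\ell n}\,D^\ell_{mn}(\rho).
\end{equation}

We impose the regularity condition of \cite{BKMP,MDW}, including the uniform two-sided bound used there. There are $\tau\in\mathbb R$, $R\in\mathbb N\cup\{\infty\}$ and constants $G_0,G_1,\dots$ such that, for each scale $T=L\lambda^{-j}$, some $g_T\in C^R[\lambda^{-1},\lambda]$ satisfies
\begin{equation}\label{eq:spectrum}
C_\ell=\ell^{-\tau}g_T(\ell/T)\quad(\lambda^{-1}T\le\ell\le\lambda T),
\qquad G_0^{-1}\le g_T\le G_0,
\qquad |g_T^{(r)}|\le G_r\quad(1\le r\le R).
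\end{equation}
The power law $C_\ell\propto\ell^{-\tau}$, to which the proof in \cite{MDW} specialises, satisfies \eqref{eq:spectrum} with $R=\infty$.

Our second result is the following. \emph{If $|j-j'|\ge2$, the correlation is zero. If $|j-j'|\le1$, then for every real $\xi$ with $0\le\xi\le R$ there is a constant $A$, depending only on $\xi$, $N$, $s$, $\lambda$, $\kappa$, $\tau$ and the $G_r$, such that}
\begin{equation}\label{eq:cor}
\bigl|\Xi^{(jj')}(\rho_1,\rho_2)\bigr|\le\frac{A}{(1+T\beta)^{\xi}},\qquad T=L\lambda^{-j}.
\end{equation}

Put $\mu=\lambda^{j'-j}$, so that the kernel at scale $j'$ is $\kappa(\mu\ell/T)$. If $|j-j'|\ge2$, then $\kappa(x)\kappa(\mu x)$ is identically zero, and so is \eqref{eq:cov}.

Now let $|j-j'|\le1$. The Cauchy--Schwarz inequality gives $|\Xi^{(jj')}|\le1$, which proves \eqref{eq:cor} for $T$ below any fixed threshold. We may therefore assume that $T$ is large, and in particular that $T\ge\lambda^2M$.

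Consider first the variances. Choose $\delta>0$ such that $\kappa\ge\frac12$ on $[1,1+\delta]$. For $T\ge2/\delta$ the interval $[T,(1+\delta)T]$ contains at least $\delta T/2$ integers. Since $D^\ell$ is the identity matrix when $\rho_1=\rho_2$,
\begin{equation}\label{eq:var}
K^{(jj)}(\rho_1,\rho_1)=\frac1{8\pi^2}\sum_\ell(2\ell+1)\,C_\ell\,\kappa(\ell/T)^2\ge A^{-1}T^{2-\tau}.
\end{equation}
The same bound holds at scale $j'$, whose central frequency $T/\mu$ is within a factor $\lambda$ of $T$.

For the covariance, set $h(x)=x^{-\tau}g_T(x)\,\kappa(x)\,\kappa(\mu x)$, extended by zero outside $[\lambda^{-1},\lambda]$, and let $k=\lceil\xi\rceil\le R$. Because $\kappa$ vanishes to infinite order at the endpoints, $h\in C^k(\mathbb R)$, and $\|h\|_k\le A$ by \eqref{eq:spectrum}. Equation \eqref{eq:cov} reads
\begin{equation*}
K^{(jj')}(\rho_1,\rho_2)=\frac{T^{-\tau}}{8\pi^2}\sum_{|m|,|n|<N}\zeta_m^*\,\zeta_n\,\ee^{-\img(m\alpha+n\gamma)}\,U_{mn}[h](\beta).
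\end{equation*}
By \eqref{eq:U} its modulus is at most $AT^{2-\tau}(1+T\beta)^{-\xi}$. Dividing by the square roots of the variances proves \eqref{eq:cor}, for every spin.

To recover the form given in \cite{MDW}, note that $T>\lambda^{-1}$ whenever the correlation is defined, so that $1+T\beta\le(\lambda+\pi)T$. Applying \eqref{eq:cor} with the exponent $\max(\xi-2N,0)$, we obtain
\begin{equation}\label{eq:corMDW}
\bigl|\Xi^{(jj')}(\rho_1,\rho_2)\bigr|\le\frac{A\,(L\lambda^{-j})^{2N}}{(1+L\lambda^{-j}\beta)^{\xi}},
\qquad 0\le\xi\le R+2N .
\end{equation}
When $R=\infty$ this covers every exponent. When $R$ is finite, \ref{app:optimal} shows that the range cannot be enlarged.

%======================================================================
\appendix
\section{Auxiliary results}
%======================================================================

%----------------------------------------------------------------------
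\subsection{Spin spherical harmonics and Wigner functions}
\label{app:wigner}

The following standard facts may be found in \cite{Varshalovich,MarinucciPeccati}. The matrices with entries
\begin{equation*}
D^\ell_{mn}(\alpha,\beta,\gamma)=\ee^{-\img m\alpha}\,d^\ell_{mn}(\beta)\,\ee^{-\img n\gamma},\qquad |m|,|n|\le\ell,
\end{equation*}
form a unitary representation of $\mathrm{SO}(3)$. In particular $|d^\ell_{mn}|\le1$ and $\sum_pD^{\ell*}_{pm}(\rho_1)D^\ell_{pn}(\rho_2)=D^\ell_{mn}(\rho_1^{-1}\rho_2)$. With $c=\cos(\beta/2)$, $\sigma=\sin(\beta/2)$ and $\nu_\ell$ as in \eqref{eq:generating}, Wigner's formula is
\begin{equation*}
d^\ell_{mn}(\beta)=\nu_\ell\sum_r(-1)^{m-n+r}\binom{\ell+n}{r}\binom{\ell-n}{m-n+r}\,c^{\,2\ell+n-m-2r}\,\sigma^{\,m-n+2r},
\end{equation*}
where $r$ runs over the integers for which both binomial coefficients are non-zero. By the binomial theorem, this is the coefficient of $w^{\ell+m}$ in \eqref{eq:generating}. The spin spherical harmonics, in the convention of \cite{MDW}, are
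\begin{equation}\label{eq:spinharmonics}
{}_sY_{\ell m}(\theta,\varphi)=(-1)^s\sqrt{\frac{2\ell+1}{4\pi}}\;\ee^{\img m\varphi}\,d^\ell_{m,-s}(\theta).
\end{equation}

%----------------------------------------------------------------------
\subsection{Smoothness of the kernel}
\label{app:kernel}

The kernel of \cite{MDW} is defined as a square root, so we check that it is smooth. Let $\phi$ vanish outside $(\lambda^{-1},1)$ and be given on that interval by
\begin{equation*}
\phi(t)=\frac{1}{I\,t}\exp\Bigl(-\frac{2}{1-x(t)^2}\Bigr),
\end{equation*}
where $x(t)$ is the increasing affine map of $[\lambda^{-1},1]$ onto $[-1,1]$ and $I$ is chosen so that $\int\phi=1$. The kernel is $\kappa(t)=\bigl(\int_{t/\lambda}^{t}\phi\bigr)^{1/2}$ for $t>0$, and zero for $t\le0$. Thus $\kappa(1)=1$, and $\kappa^2$ is smooth, positive on $(\lambda^{-1},\lambda)$ and zero elsewhere. Only the two endpoints need attention.

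Near either endpoint write $\kappa^2=V(u)$, where $u>0$ is the distance from that endpoint into the interval. Then $V(0)=0$ and $V'(u)=\ee^{-E(u)/u}$, with $E$ smooth near $0$ and $E(0)>0$. Hence $V^{(r)}/V'=O(u^{2-2r})$ for $r\ge1$. L'H\^opital's rule gives $V/(u^2V')\to1/E(0)$, so $V^{(r)}/V=O(u^{-2r})$. The $r$th derivative of $\sqrt V$ is $\sqrt V$ times a polynomial in $V'/V,\dots,V^{(r)}/V$. It tends to $0$ as $u\to0$, because $V$ vanishes faster than any power of $u$. Therefore $\kappa\in C^\infty(\mathbb R)$.

%----------------------------------------------------------------------
\subsection{Optimality of the bounds}
\label{app:optimal}

This subsection is not needed for the proofs above.

Counting terms as in \eqref{eq:var} gives $\|\swav^{(j)}\|_{L^2}^2\ge A^{-1}T^2$ for large $T$. For $\xi>1$, the integral of $(1+T\theta)^{-2\xi}$ over the sphere is $O(T^{-2})$. So the factor $T^2$ in \eqref{eq:loc} cannot be replaced by $o(T^2)$.

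Next let $R$ be finite and take
\begin{equation*}
C_\ell=\ell^{-3}\bigl(2+(-1)^\ell(1+\ell)^{-R}\bigr).
\end{equation*}
This satisfies \eqref{eq:spectrum} with $\tau=3$ and $g_T(x)=2+(1+Tx)^{-R}\cos(\pi Tx)$. Let $\rho_1^{-1}\rho_2$ have Euler angles $(0,\pi,\pi)$. By \eqref{eq:generating}, $d^\ell_{mn}(\pi)=(-1)^{\ell-n}\delta_{m,-n}$, so $D^\ell_{mn}(0,\pi,\pi)=(-1)^\ell\delta_{m,-n}$. The directionality component of \cite{MDW} has $\zeta_{-m}=\zeta_m$. For large $T$, equation \eqref{eq:cov} therefore gives
\begin{equation*}
K^{(jj)}(\rho_1,\rho_2)=\frac1{8\pi^2}\sum_\ell(2\ell+1)\,\ell^{-3}\,\kappa(\ell/T)^2\,\bigl(2(-1)^\ell+(1+\ell)^{-R}\bigr).
\end{equation*}
Since $(-1)^\ell=d^\ell_{00}(\pi)$, the alternating part is $O(T^{-k})$ for every $k$, by \eqref{eq:U}. The remaining part is at least $A^{-1}T^{-1-R}$, and the variance is at most $AT^{-1}$. Hence $\Xi^{(jj)}(\rho_1,\rho_2)\ge A^{-1}T^{-R}$ for large $T$, at $\beta=\pi$. It follows that \eqref{eq:cor} fails for this spectrum when $\xi>R$, and that \eqref{eq:corMDW} fails when $\xi>R+2N$.

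%======================================================================
\end{document}
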